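\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Large deviations of non-gradient exclusion in two dimensions]
{A large deviations principle for the polar empirical measure and for
  additive functionals of two-dimensional non-gradient exclusion
  processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove a time-dependent large deviations principle for the polar
  empirical measure of two-dimensional speed-change exclusion
  processes reversible with respect to the Bernoulli measures. Neither
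  the gradient condition nor isotropy is assumed, and the result holds
  for almost every initial configuration. We deduce a sample path
  large deviations principle, with an explicit rate function, for the
  time integral of any local function.
\end{abstract}

\maketitle

\section{Introduction}

In the two-dimensional symmetric simple exclusion process, the
occupation time of a site up to time $T$ has large deviations of speed
$T/\log T$ \cite{l}. Chang, Landim and Lee \cite{cll} related them to a
``polar'' empirical measure, which records the density of particles at
distance $T^r$ from the origin. The large deviations principle for the
time average of this measure was completed in \cite{lcl}. That proof
is tied to the model. It uses the gradient condition, and it uses the
concavity of the mobility as a substitute for a two-blocks estimate,
which is left open \cite[Remark 3.7]{lcl}.

We prove here a large deviations principle for all nearest-neighbor
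exclusion processes on $\bb Z^2$ whose rates are local, positive,
translation invariant and reversible with respect to the Bernoulli
measures. It describes the polar measure as a function of time,
jointly with the configuration near the origin, and it is quenched as
well as annealed. The theorems of \cite{cll,lcl} follow by
contraction, and so does a sample path large deviations principle for
every local additive functional.

Two features appear which are hidden in the symmetric simple case. The
diffusion matrix $D(\rho)$ need not be a multiple of a fixed matrix.
The level lines of an optimal density are then ellipses whose shape
varies with the scale, and the cost involves $\sqrt{\det D}$.
Moreover, this cost need not be convex. The cheapest way to produce a
given time average may be to alternate between several profiles, and
the direct analogue of the main theorem of \cite{lcl} is false in
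general.

For the same class of models, Gu, Yang and Zhao \cite{gyz} recently
proved the central limit theorem for additive functionals in dimension
$2$. Seo and Tsunoda \cite{st} obtained large deviations for local
additive functionals of zero-range processes in dimension $1$, where
the speed is the hydrodynamic one, and noted that their argument
applies to one-dimensional non-gradient exclusion. In dimension $2$ we
know of no earlier large deviations principle at speed $T/\log T$ for
a non-gradient model, or for general local functions, even of the
symmetric simple exclusion process.

Several ingredients come from earlier work. The polar measure and the
radial perturbations of the dynamics are those of \cite{cll,lcl}. We
use Varadhan's non-gradient method \cite{v} and the corrected local
Gibbs states of \cite{fuy}. The idea of bounding the cost of moving a
particle by an effective resistance, in order to obtain a two-blocks
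estimate, is due to Chen \cite{c1,c2}; the version needed here is
proved by the method of random paths \cite{lp}. We also use the IMS
localization formula \cite{s}. Convex envelopes produced by
time-dependent strategies are known from the study of current
fluctuations \cite{bdgjl,bgl}.

\section{Notation and results}

Let $\Omega=\{0,1\}^{\bb Z^2}$. A function on $\Omega$ is local if it
depends on finitely many coordinates. Set
$(\tau_xf)(\eta)=f(\eta(x+\cdot))$, and let $\sigma^{x,y}\eta$ be the
configuration $\eta$ with the values at $x$ and $y$ interchanged. For
a bond $b=(x,x+e_j)$, $j=1,2$, write $|b|=|x|$ and
$\nabla_bf=f\circ\sigma^b-f$. Fix two strictly positive local
functions $c_1$, $c_2$ such that $c_j$ does not depend on $\eta(0)$,
$\eta(e_j)$. We study the Markov process $\eta_s$ with generator
\[
Lf\;=\;\sum_b c_b\,\nabla_bf\;,\qquad c_{(x,x+e_j)}=\tau_xc_j\;.
\]
The Bernoulli product measures $\nu_\rho$, $0\le\rho\le1$, are
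reversible. Denote by $E_\rho$ the expectation with respect to
$\nu_\rho$, and put $\widetilde W(\rho)=E_\rho[W]$,
$\chi(\rho)=\rho(1-\rho)$. The process is not speeded up. Its law is
$\bb P_\pi$ if it starts from a measure $\pi$, and $\bb P_\eta$ if it
starts from a configuration $\eta$. Throughout, $0<\alpha<1$ is fixed,
$\bb P_\alpha=\bb P_{\nu_\alpha}$ and $a_T=T/\log T$.

For $\xi\in\bb R^2$ and a local function $F$, let
\[
\omega^{\xi,F}_j=\xi_j\,[\eta(0)-\eta(e_j)]+\sum_{y\in\bb Z^2}\nabla_{(0,e_j)}\tau_yF\;,
\qquad
\mc Q_\rho(\xi,F)=\frac12\sum_{j=1}^2E_\rho\big[c_j\,(\omega^{\xi,F}_j)^2\big]\;.
\]
The diffusion matrix is the symmetric matrix defined by
\begin{equation}\label{D}
\chi(\rho)\;\xi\cdot D(\rho)\,\xi\;=\;\inf_F\mc Q_\rho(\xi,F)\;.
\end{equation}
It is uniformly positive definite and extends to a smooth function on
$[0,1]$; see \cite{fuy,b} and the summary in \cite[Section 1]{fgw}.
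Define
\[
\Phi(\beta)\;=\;\int_\alpha^\beta\frac{[\det D(\rho)]^{1/4}}{\sqrt{\chi(\rho)}}\,d\rho\;,
\qquad 0\le\beta\le1\;.
\]
This function is increasing and continuous, it is smooth on $(0,1)$,
and its inverse is Lipschitz continuous.

Let $\mc M$ be the set of nonnegative measures $\mu$ on $(0,\infty)$
such that $\mu([r,r'])\le r'-r+1$ for all $0<r<r'$. It is compact and
metrizable for the vague topology. For $x\ne0$ put
$\sigma_T(x)=\log|x|/\log T$ and $\theta_x=x/|x|\in S^1$, and put
$\sigma_T(0)=0$. The polar empirical measure is
\[
\mu^T(\eta)\;=\;\frac1{2\pi\log T}\sum_{|x|>1}\frac{\eta(x)}{|x|^2}\,\delta_{\sigma_T(x)}\;.
\]
It belongs to $\mc M$ for large $T$. For the fully occupied
configuration it converges to the Lebesgue measure.

A \emph{profile} is a continuous function $m:[0,\infty)\to[0,1]$,
which we identify with the measure $m(r)\,dr$. Let $\mc H$ be the set
of profiles such that $m=\alpha$ on $[1/2,\infty)$ and
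$\Phi\circ m\in H^1(0,1/2)$. The energy of $m\in\mc H$ is
\begin{equation}\label{I}
I(m)\;=\;\frac\pi2\int_0^{1/2}\big[(\Phi\circ m)'\big]^2dr
\;=\;\frac\pi2\int_0^{1/2}\frac{\sqrt{\det D(m)}}{\chi(m)}\,(m')^2\,dr\;,
\end{equation}
with $0/0=0$. We set $I=+\infty$ on $\mc M\setminus\mc H$.

Let $\mc Y$ be the compact space of probability measures on
$[0,1]\times\mc M\times\Omega$ whose first marginal is the Lebesgue
measure, with the weak topology. Our main object is the random element
of $\mc Y$
\[
\Pi^T\;=\;\int_0^1\delta_{(t,\;\mu^T(\eta_{tT}),\;\eta_{tT})}\;dt\;.
\]
For $\Pi\in\mc Y$ set
\[
\bb I(\Pi)\;=\;\int I(\mu)\;\Pi(dt,d\mu,d\eta)
\]
if $\Pi$ is concentrated on $\{\mu\in\mc H\}$ and the conditional law
of $\eta$ given $(t,\mu)=(t,m)$ is $\nu_{m(0)}$. Otherwise set
$\bb I(\Pi)=+\infty$.

\begin{theorem}\label{t1}
There is a set $\Omega_\alpha\subset\Omega$ with
$\nu_\alpha(\Omega_\alpha)=1$ such that the following holds. Let
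$\bb P$ stand for either
\begin{itemize}
\item[(a)] $\bb P_{\pi^0_T}$, where $\pi^0_T$ are probability measures
  such that $\pi^0_T\le e^{o(a_T)}\nu_\alpha$, or
\item[(b)] $\bb P_\eta$, where $\eta\in\Omega_\alpha$.
\end{itemize}
Then, for all closed sets $C\subset\mc Y$ and open sets $O\subset\mc Y$,
\begin{gather*}
\limsup_{T\to\infty}\frac{\log T}T\log\bb P\big[\Pi^T\in C\big]\;\le\;-\inf_C\bb I\;,\\
\liminf_{T\to\infty}\frac{\log T}T\log\bb P\big[\Pi^T\in O\big]\;\ge\;-\inf_O\bb I\;.
\end{gather*}
The functional $\bb I$ is convex and has compact level sets.
\end{theorem}

Case (a) includes $\nu_\alpha$, as well as $\nu_\alpha$ conditioned on
an arbitrary configuration in a ball of radius $o(\sqrt{a_T})$. In the
next two theorems $\bb P$ is as in (a) or (b), and the speed is
$T/\log T$.

\begin{theorem}\label{t2}
The time average $\bar\mu^T=T^{-1}\int_0^T\mu^T(\eta_s)\,ds$ satisfies
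a large deviations principle in $\mc M$. Its rate function is the
largest convex, lower semicontinuous minorant of $I$.
\end{theorem}

Let $\Upsilon(\beta)=\pi\,\Phi(\beta)^2$. For a continuous function
$W:\Omega\to\bb R^n$, define
\[
\Upsilon_W(v)\;=\;\inf\Big\{\int\Upsilon\,d\lambda\;:\;\int\widetilde W\,d\lambda=v\Big\}\;,
\]
where $\lambda$ ranges over the probability measures on $[0,1]$ and
$\inf\emptyset=+\infty$.

\begin{theorem}\label{t3}
The paths $t\mapsto T^{-1}\int_0^{tT}W(\eta_s)\,ds$ satisfy a large
deviations principle in $C([0,1],\bb R^n)$. The rate function is
$\int_0^1\Upsilon_W(\dot\phi(t))\,dt$ if $\phi$ is absolutely
continuous with $\phi(0)=0$, and $+\infty$ otherwise. In particular,
$T^{-1}\int_0^TW(\eta_s)\,ds$ has rate function $\Upsilon_W$. For the
occupation time of the origin, this is the convex envelope of
$\Upsilon$.
\end{theorem}

\begin{remark}
For $c_1=c_2=1/2$ we have $D=\frac12\mathrm{Id}$, and
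$I(m)=\frac\pi4\int(m')^2/\chi(m)$ is convex. Theorems \ref{t2} and
\ref{t3} then contain the two theorems of \cite{lcl}, with
$\Upsilon(\beta)=\frac\pi2[\arcsin(2\beta-1)-\arcsin(2\alpha-1)]^2$.
As an example of a different observable, take $\alpha=1/2$ and
$W=\eta(0)[1-\eta(e_1)]$. Since $s\mapsto\arcsin^2\sqrt s$ is convex,
$\Upsilon_W(v)=\frac\pi2\arcsin^2\sqrt{1-4v}$ on $[0,1/4]$, and
$\Upsilon_W=+\infty$ elsewhere.
\end{remark}

\begin{remark}
The convex envelope cannot be omitted. Let
\[
c_j=\eps+\eta(-2e_j)\eta(-e_j)+\eta(-e_j)\eta(2e_j)+\eta(2e_j)\eta(3e_j)\;.
\]
The current $c_j[\eta(0)-\eta(e_j)]$ is a sum of terms of the form
$f-\tau_xf$. Hence $F=0$ is optimal in \eqref{D}, and
$D(\rho)=(\eps+3\rho^2)\mathrm{Id}$. As $\eps\to0$, $\Upsilon(\beta)$
tends to $\pi(\int_\alpha^\beta\sqrt{3\rho/(1-\rho)}\,d\rho)^2$. This
function is positive with zero derivative at $0$, and it vanishes at
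$\alpha$, so it is not convex. Thus $\Upsilon$ is not convex for small
$\eps$. Neither is $I$, because $\Upsilon(\beta)=\min\{I(m):m(0)=\beta\}$
by \eqref{CS} below.
\end{remark}

\begin{remark}
Near $\alpha$ we have $\Upsilon(\beta)\sim(\beta-\alpha)^2/(2s^2)$
with $s^2=\chi(\alpha)/[2\pi\sqrt{\det D(\alpha)}]$. This is the
variance in the central limit theorem of \cite{gyz}.
\end{remark}

We do not treat a prescribed initial configuration, such as a periodic
one, nor dynamics reversible with respect to interacting Gibbs
measures.

Section \ref{s3} contains a superexponential estimate and the
two-blocks estimate, and Section \ref{s4} the energy estimate. The
rate function is studied in Section \ref{s5}. The upper and lower
bounds are proved in Sections \ref{s6} and \ref{s7}, and the three
theorems are deduced in Section \ref{s8}.

\section{Superexponential and two-blocks estimates}\label{s3}

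We need these estimates for perturbed dynamics as well. Let $u$ be a
positive local function with $E_\alpha[u^2]=1$. The generator
$L_u=\sum_bc_b\,u^{-1}(u\circ\sigma^b)\nabla_b$ differs from $L$ on
finitely many bonds. It is reversible for $\nu^u=u^2\nu_\alpha$, with
Dirichlet form
\[
\mc E_u(g)\;=\;\frac12\sum_bE_\alpha\big[c_b\,u\,(u\circ\sigma^b)\,(\nabla_bg)^2\big]\;.
\]
Let $\bb P^u$ be the law of the corresponding stationary process, and
write $\mc E=\mc E_1$. We call $g$ \emph{normalized} if it is local
and $\int g^2d\nu^u=1$. Local functions form a core, so that for
continuous $V$
\begin{equation}\label{FK}
\log\big\|e^{t(L_u+V)}\big\|_{L^2(\nu^u)\to L^2(\nu^u)}\;\le\;
t\sup_{g\text{ normalized}}\Big\{\int Vg^2\,d\nu^u-\mc E_u(g)\Big\}\;.
\end{equation}
By the Feynman--Kac formula, this bounds the exponential moments of
$\int_0^tV(\eta_s)ds$; see \cite[Appendix 1]{kl}. We only use families
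$u=u_T$ such that, for some constant $K$,
\begin{equation}\label{adm}
\|\log u_T\|_\infty=o(a_T)\;,\qquad
\|\nabla_b\log u_T\|_\infty\le\frac K{(1+|b|)\log T}\quad\text{for all }b\;.
\end{equation}

\smallskip\noindent{\bf A. The scales $r>1/2$.} Choose functions
$G_n\in C_c((1/2,\infty))$, $n\ge1$, which determine vague convergence
on $(1/2,\infty)$. Define the continuous function
\[
B(\mu)=\sum_{n\ge1}2^{-n}\min\Big\{1,\;\Big|\mu(G_n)-\alpha\int G_n\,dr\Big|\Big\}\;,
\]
and let $B_T(\eta)=B(\mu^T(\eta))$. The next lemma is a variant of
\cite[Lemma 3.4]{lcl}.

\begin{lemma}\label{lB}
Under \eqref{adm}, for every $\varrho>0$,
\[
\lim_{T\to\infty}\frac1{a_T}\log\bb P^{u_T}\Big[\frac1T\int_0^TB_T(\eta_s)\,ds>\varrho\Big]=-\infty\;.
\]
\end{lemma}

\begin{proof}
Suppose that $G$ is supported in $[r,\infty)$, $r>1/2$. The squares of
the coefficients of the variables $\eta(x)$ in $\mu^T(\eta)(G)$ add up
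to $O(T^{-2r})$. By Hoeffding's inequality and \eqref{adm},
$\nu^{u_T}[B_T>\varrho/2]\le e^{-T}$ for large $T$. By Jensen's
inequality and stationarity, for every $M>0$ and large $T$,
\[
\bb E^{u_T}\exp\Big\{\frac{Ma_T}T\int_0^TB_T(\eta_s)\,ds\Big\}\le
\int e^{Ma_TB_T}d\nu^{u_T}\le2e^{Ma_T\varrho/2}\;.
\]
Apply Chebyshev's inequality and let $M\to\infty$.
\end{proof}

\smallskip\noindent{\bf B. Moving a particle.} Random sites are always
independent of the configuration, and $\mb E$ denotes the average over
them. A random site $X$ has \emph{scale} $k\in\{0,1,\dots\}$, with
constant $K$, if $|X|\le K2^k$ and $\mb P[X=x]\le K4^{-k}$ for all
$x$. For normalized $g$, put
\[
\Delta(x,y)\;=\;\int\big|\,g^2\circ\sigma^{x,y}-g^2\big|\;d\nu^{u_T}\;.
\]

\begin{lemma}\label{lmove}
Assume \eqref{adm}. Let $X$, $Y$ have scales $k,l\le K\log T$, with
constant $K$. There is a constant $C$, depending only on $K$ and on
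the rates, such that for $T\ge3$ and normalized $g$,
\[
\mb E\,\Delta(X,Y)\;\le\;C\sqrt{(1+|k-l|)\;\mc E_{u_T}(g)}\;.
\]
\end{lemma}

\begin{proof}
Write $u=u_T$, and let $d(x,y)$ be the norm of $g\circ\sigma^{x,y}-g$
in $L^2(\nu^u)$. By \eqref{adm}, $\sum_bd(b)^2\le C\mc E_u(g)$.

Let $\mf p$ be a lattice path from $x$ to $y$, and put
$\kappa=\sum_{b\in\mf p}\|\nabla_b\log u\|_\infty$. After erasing
loops, we may write $\sigma^{x,y}$ as a product of exchanges across
bonds of $\mf p$, each bond being used at most twice. Every partial
product preserves $\nu_\alpha$ and changes $\log u$ by at most
$2\kappa$. A telescoping sum gives
$d(x,y)\le2e^{2\kappa}\sum_{b\in\mf p}d(b)$. Also, the norm of
$g\circ\sigma^{x,y}$ is at most $e^{2\kappa}$. By the Schwarz
inequality,
\begin{equation}\label{path}
\Delta(x,y)\;\le\;4e^{4\kappa}\sum_{b\in\mf p}d(b)\;.
\end{equation}

Assume $k\le l$. For $k\le i\le l$, let $Z_i$ be uniform on
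$[2^i,2^{i+1})^2\cap\bb Z^2$. Form $\mf p$ by joining consecutive
points of $X,Z_k,\dots,Z_l,Y$ with legs made of a horizontal segment
followed by a vertical one. The leg from $Z_i$ to $Z_{i+1}$ lies in
$[2^i,2^{i+2})^2$ and contributes at most $C$ to
$\sum_{b\in\mf p}(1+|b|)^{-1}$. The first and last legs contribute at
most $C(1+l)$. Hence $\kappa\le C$.

A leg whose endpoints have scale $i$ or $i+1$ stays in a ball of
radius $C2^i$. It uses a given bond only if a certain coordinate of
one of its endpoints takes a given value, which has probability at
most $C2^{-i}$. So, for each leg, the squares of the probabilities of
using the various bonds add up to at most $C$. Each bond is accessible
to at most four legs. Therefore
$\sum_b\mb P[b\in\mf p]^2\le C(1+l-k)$. Average \eqref{path} and apply
the Schwarz inequality.
\end{proof}

From now on, $T$ tends to infinity along an arbitrary sequence. We say
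that random sites $X=X_T$ have \emph{exponent} $r\ge0$ if they have
scales $k_T$, with a constant independent of $T$, and
$k_T\log2/\log T\to r$. In this case $\sigma_T(X)\to r$ in
probability. A fixed site has exponent $0$.

For a compact interval $J\subset(0,\infty)$ of positive length, let
$Y_J$ be a random site, independent of all others, whose law is
proportional to $|y|^{-2}\mb 1\{\sigma_T(y)\in J\}$. Uniformly in
$\eta$,
\begin{equation}\label{YJ}
\mb E\,\eta(Y_J)\;=\;|J|^{-1}\mu^T(\eta)(J)+o(1)\;.
\end{equation}
Cut the range of $Y_J$ into annuli whose radii have ratio between $2$
and $4$. Given its annulus, $Y_J$ has a scale, with a universal
constant. By Lemma \ref{lmove}, if $X$ has exponent $r$ and
$J\subset[r-\delta,r+\delta]$, then
\begin{equation}\label{XY}
\limsup_{T\to\infty}\mb E\,\Delta(X,Y_J)\;\le\;
C\,\Big(\delta\,\limsup_{T\to\infty}\,\log T\;\mc E_{u_T}(g_T)\Big)^{1/2}\;.
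\end{equation}
Here $C$ depends on $K$, on the constant of $X$ and on an upper bound
for $r+\delta$.

\smallskip\noindent{\bf C. Local equilibrium.} We say that probability
measures $\pi_T$ on $\Omega$ are in \emph{local equilibrium with
profile $m$} if the following holds along every subsequence. Whenever
the random sites $X^1,\dots,X^n$ have exponents $r_1,\dots,r_n$ and are
distinct with probability tending to $1$,
\begin{equation}\label{LE}
\mb E\int\prod_{i=1}^n\eta(X^i)\,d\pi_T\;\longrightarrow\;\prod_{i=1}^nm(r_i)\;.
\end{equation}
The joint law of the sites is otherwise arbitrary. Below, $\iint$
denotes integration over $(0,\infty)\times S^1$ with respect to
$dr\,d\theta$, where $S^1$ has length $2\pi$.

\begin{lemma}\label{lLE}
Let $\pi_T$ be in local equilibrium with profile $m$. For every local
function $W$ and every $h\in C_c((0,\infty)\times S^1)$,
\begin{equation}\label{sum}
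\frac1{\log T}\sum_{x\ne0}\frac{h(\sigma_T(x),\theta_x)}{|x|^2}\int\tau_xW\,d\pi_T
\;\longrightarrow\;\iint h(r,\theta)\,\widetilde W(m(r))\;.
\end{equation}
Moreover, the law of $(\mu^T(\eta),\eta)$ under $\pi_T$ converges to
$\delta_m\otimes\nu_{m(0)}$.
\end{lemma}

\begin{proof}
We may assume that $W=\prod_{z\in A}\eta(z)$. Put
$e_T(x)=\int\tau_xWd\pi_T-m(\sigma_T(x))^{|A|}$ and
$A_k=\{x:2^k\le|x|<2^{k+1}\}$. For every $K$, the average of $|e_T|$
over $A_k$ tends to $0$ uniformly in $k\le K\log T$. Otherwise, along
a subsequence, $k_T/\log T$ converges and $e_T$ is larger than some
$\eps>0$, or smaller than $-\eps$, on a fixed fraction of $A_{k_T}$.
If $X$ is uniform on this subset, the sites $X+z$, $z\in A$,
contradict \eqref{LE}. Thus \eqref{sum} reduces to the convergence of
a Riemann sum.

The same argument applies to
$\int\eta(x)\eta(y)d\pi_T-m(\sigma_T(x))m(\sigma_T(y))$ on
$A_k\times A_l$, for $K^{-1}\log T\le k,l\le K\log T$. Hence
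$\mu^T(\eta)(G)\to\int Gm\,dr$ in $L^2(\pi_T)$ for
$G\in C_c((0,\infty))$. Finally, \eqref{LE} for fixed sites shows that
$\pi_T\to\nu_{m(0)}$.
\end{proof}

The following proposition is our two-blocks estimate. It covers all
local functions and all scales, the origin included.

\begin{proposition}\label{p2b}
Let $\pi_T=g_T^2\nu_\alpha$, with $g_T$ normalized and
$\log T\,\mc E(g_T)$ bounded. Assume that $\mu^T(\eta)$ converges in
$\pi_T$-probability to a deterministic measure $\mu$. Then $\mu$ is a
profile $m$, and $\pi_T$ is in local equilibrium with profile $m$.
\end{proposition}

\begin{proof}
Clearly $\mu\le dr$. Put $m_J=\mu(J)/|J|$. By \eqref{YJ},
$\mb E\,\eta(Y_J)\to m_J$ in $\pi_T$-probability. Let $X$ have
exponent $r$ and be uniform on an annulus $A_{k_T}$. The means of
$\eta(X)$ and $\eta(Y_J)$ differ by at most $\mb E\Delta(X,Y_J)$. So
\eqref{XY} gives $|m_J-m_{J'}|\le C\sqrt\delta$ for
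$J,J'\subset[r-\delta,r+\delta]\cap(0,\infty)$ and $\delta\le1$,
locally uniformly in $r\ge0$. By Lebesgue's differentiation theorem,
$\mu$ has a density $m$ which is continuous on $[0,\infty)$.

Let $X^1,\dots,X^n$ be as in \eqref{LE}. Take independent sites
$Y^i=Y_{J_i}$, with $J_i=[r_i+\delta/2,r_i+\delta]$. The $2n$ sites
are distinct with probability tending to $1$. On this event, replacing
$X^i$ by $Y^i$ in the product amounts to composing with
$\sigma^{X^i,Y^i}$, and changes the integral by at most
$\Delta(X^i,Y^i)$. Replace the sites one at a time. By \eqref{XY}, the
total error is at most $C\sqrt\delta+o(1)$. By independence,
$\mb E\int\prod_i\eta(Y^i)d\pi_T\to\prod_im_{J_i}$. Let $\delta\to0$.
\end{proof}

\section{Energy estimate}\label{s4}

In this section we bound the Dirichlet form from below by the energy
$I$, with the sharp constant. We rely on Varadhan's characterization
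of closed forms, proved for this state space in \cite[Section 4]{fuy};
see also \cite[Appendix 3]{kl}.

Fix $0<\rho<1$. For $\omega=(\omega_1,\omega_2)\in L^2(\nu_\rho)^2$,
set $\omega_{(x,x+e_j)}=\tau_x\omega_j$. Given bonds $b_1,\dots,b_n$,
let $S_k=\sigma^{b_k}\circ\dots\circ\sigma^{b_1}$ and
$S_0=\mathrm{id}$. We call $\omega$ \emph{closed} if, for every such
sequence of bonds,
\begin{equation}\label{closed}
\sum_{k=1}^n\omega_{b_k}(S_{k-1}\eta)=0\quad\text{$\nu_\rho$-a.s. on }\{S_n\eta=\eta\}\;.
\end{equation}

\begin{theorem}[\cite{v,fuy}]\label{tV}
Every closed $\omega$ belongs to the closure in $L^2(\nu_\rho)^2$ of
$\{\omega^{\xi,F}:\xi\in\bb R^2,\ F\text{ local}\}$.
\end{theorem}

Let $\Lambda=\{1,\dots,\ell\}^2$, and let $\Lambda^*$ be the set of
bonds $(x,x+e_j)$ with $x\in\Lambda$. For $q\in\bb R^2$ put
\[
W_q\;=\;\ell^{-2}\sum_{x\in\Lambda}\sum_{j=1}^2q_j\,[\eta(x+e_j)-\eta(x)]\;.
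\]
On functions of a large enough finite box, the operator
$\sum_{b\in\Lambda^*}c_b\nabla_b$ is symmetric. Its kernel consists of
the functions invariant under all $\sigma^b$, $b\in\Lambda^*$, and
$W_q$ is orthogonal to these. Hence there is a local function
$\phi_q$, linear in $q$, such that
\begin{equation}\label{poisson}
-\sum_{b\in\Lambda^*}c_b\nabla_b\phi_q=\ell^2\,W_q\;.
\end{equation}
This identity is pointwise, so $\phi_q$ does not depend on a density.
Define
\[
R_{\ell,q}\;=\;\frac1{2\ell^2}\sum_{b\in\Lambda^*}c_b\,(\nabla_b\phi_q)^2\;.
\]
The next lemma is a standard consequence of Theorem \ref{tV}. See
\cite{fgw} for a quantitative theory of such finite-volume quantities.

\begin{lemma}\label{ldual}
We have $E_\rho[R_{\ell,q}]\le C\chi(\rho)|q|^2$ for all $\ell$, $\rho$
and $q$, and
\[
\limsup_{\ell\to\infty}E_\rho[R_{\ell,q}]\;\le\;\chi(\rho)\;q\cdot D(\rho)^{-1}q\;.
\]
\end{lemma}

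\begin{proof}
Write $\phi=\phi_q$. By \eqref{poisson},
$E_\rho[R_{\ell,q}]=E_\rho[W_q\phi]=2E_\rho[W_q\phi]-E_\rho[R_{\ell,q}]$.
The change of variables $\eta\mapsto\sigma^b\eta$ turns this into
\[
E_\rho[R_{\ell,q}]=\ell^{-2}\sum_{b=(x,x+e_j)\in\Lambda^*}
E_\rho\Big[q_j[\eta(x)-\eta(x+e_j)]\nabla_b\phi-\tfrac12c_b(\nabla_b\phi)^2\Big]\;.
\]
Young's inequality gives the first assertion. For the second we may
assume $0<\rho<1$. Let
$\omega^\ell_j=\ell^{-2}\sum_{x\in\Lambda}\tau_{-x}\nabla_{(x,x+e_j)}\phi$.
By Jensen's inequality,
\[
E_\rho[R_{\ell,q}]\le\mc J(\omega^\ell)\;,\qquad
\mc J(\omega):=\sum_{j=1}^2E_\rho\Big[q_j[\eta(0)-\eta(e_j)]\,\omega_j-\tfrac12c_j\,\omega_j^2\Big]\;.
\]
By the first assertion,
$\sum_{b\in\Lambda^*}E_\rho[(\nabla_b\phi)^2]\le C\ell^2$. So
$\omega^\ell$ is bounded in $L^2$. Let $\omega$ be a weak limit along
a subsequence which realizes the upper limit.

We claim that $\omega$ is closed. Fix bonds $b_k=(x_k,x_k+e_{j_k})$,
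$1\le k\le n$. We have
$\omega^\ell_{b_k}=\ell^{-2}\sum_{z\in\Lambda-x_k}\nabla_{b_k}\tau_{-z}\phi$.
Restricting the sum to $z\in\bigcap_i(\Lambda-x_i)$ removes $O(\ell)$
terms, which are translates of the functions $\nabla_b\phi$ for
distinct $b\in\Lambda^*$. By the Schwarz inequality, the error is
$O(\ell^{-1/2})$ in $L^2$. The restricted sums are the gradients of
one and the same function, so they satisfy \eqref{closed}. The claim
follows by weak convergence.

The functional $\mc J$ is concave and continuous, hence weakly upper
semicontinuous. By Theorem \ref{tV}, the upper limit is at most
$\sup_{\xi,F}\mc J(\omega^{\xi,F})$. Now
\[
\sum_yE_\rho\big[[\eta(0)-\eta(e_j)]\nabla_{(0,e_j)}\tau_yF\big]
=-2\sum_yE_\rho\big[[\eta(-y)-\eta(e_j-y)]F\big]=0\;,
\]
because the last sum telescopes. Thus
$\mc J(\omega^{\xi,F})=2\chi(\rho)\,q\cdot\xi-\mc Q_\rho(\xi,F)$. Use
\eqref{D} and optimize over $\xi$.
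\end{proof}

The determinant enters through the following identity, valid for
symmetric, positive definite $2\times2$ matrices:
\begin{equation}\label{det}
\int_{S^1}\frac{d\theta}{\theta\cdot D^{-1}\theta}\;=\;2\pi\sqrt{\det D}\;.
\end{equation}

\begin{proposition}\label{pen}
Let $\pi_T=g_T^2\nu_\alpha$, with $g_T$ normalized, be in local
equilibrium with a profile $m$ such that $m=\alpha$ on $[1/2,\infty)$.
Then $\liminf_T\log T\,\mc E(g_T)\ge I(m)$.
\end{proposition}

\begin{proof}
We may assume that $\log T\,\mc E(g_T)$ converges to some
$\mf e<\infty$. Fix $h\in C^\infty_c((0,\infty)\times S^1)$ and
$\ell\ge1$. Consider the radial vector field
\[
q(x)=h(\sigma_T(x),\theta_x)\,\frac x{|x|^2}\;,\qquad
\operatorname{div}q(x)=\frac{(\partial_rh)(\sigma_T(x),\theta_x)}{|x|^2\log T}\;,
\]
and put $S_T=\sum_z\int\tau_zW_{q(z)}\,d\pi_T$. The second derivatives
of $q$ are $O(|x|^{-3})$, and $q$ vanishes on a ball whose radius is a
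positive power of $T$. By a summation by parts and \eqref{sum},
\begin{equation}\label{lin}
S_T=-\sum_x\operatorname{div}q(x)\int\eta(x)\,d\pi_T+o(1)\;\longrightarrow\;-\iint m\,\partial_rh\;.
\end{equation}

On the other hand, write $g=g_T$ and $\phi^z=\tau_z\phi_{q(z)}$. By
\eqref{poisson},
\[
\int\tau_zW_{q(z)}\,d\pi_T=\frac1{2\ell^2}\sum_{b\in z+\Lambda^*}
E_\alpha\big[c_b\,\nabla_b\phi^z\;\nabla_bg\;(g+g\circ\sigma^b)\big]\;.
\]
By Young's inequality and a change of variables, each expectation is
at most
\[
\log T\;E_\alpha[c_b(\nabla_bg)^2]+\frac1{\log T}E_\alpha[c_b(\nabla_b\phi^z)^2g^2]\;.
\]
Each bond belongs to $\ell^2$ of the sets $z+\Lambda^*$. Hence
\[
S_T\;\le\;\log T\,\mc E(g)+\frac1{\log T}\sum_z\frac{h(\sigma_T(z),\theta_z)^2}{|z|^2}
\int\tau_zR_{\ell,\theta_z}\,d\pi_T\;.
\]
Since $R_{\ell,\theta}$ is a quadratic form in $\theta$ whose
coefficients are local functions, \eqref{sum} applies to the last
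term. Let $T\to\infty$ and then $\ell\to\infty$. By \eqref{lin}, Lemma
\ref{ldual} and Fatou's lemma,
\[
-\iint m\,\partial_rh-\iint h^2w\;\le\;\mf e\;,\qquad
w(r,\theta):=\chi(m(r))\;\theta\cdot D(m(r))^{-1}\theta\;.
\]
As $w$ is bounded, test functions $h$ independent of $\theta$ show
that $m'\in L^2$. By density, $\iint(hm'-h^2w)\le\mf e$ for all
$h\in L^2$. The choice $h=m'/[2(w+\eps)]$ gives
$\iint(m')^2/[4(w+\eps)]\le\mf e$. Let $\eps\to0$ and use \eqref{det}
to get
\[
\frac\pi2\int_{\{0<m<1\}}\Phi'(m)^2\,(m')^2\,dr\;\le\;\mf e\;.
\]
Apply the chain rule to $m$ truncated at the levels $\eps$ and
$1-\eps$, and let $\eps\to0$. This yields $m\in\mc H$ and
$I(m)\le\mf e$.
\end{proof}

For $V\in C(\mc M\times\Omega)$, let $V^T(\eta)=V(\mu^T(\eta),\eta)$
and
\[
\Psi(V)\;=\;\sup_{m\in\mc H}\big\{E_{m(0)}[V(m,\cdot)]-I(m)\big\}\;.
\]
The functional $\Psi$ is finite and $1$-Lipschitz for the uniform
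norm. The next result removes the assumption that the profile is
deterministic.

\begin{proposition}\label{pspec}
For every $V\in C(\mc M\times\Omega)$ and $\eps>0$ there is $M<\infty$
such that, for all large $T$ and all normalized $g$,
\[
E_\alpha\big[(V^T-MB_T)\,g^2\big]-\log T\,\mc E(g)\;\le\;\Psi(V)+\eps\;.
\]
\end{proposition}

\begin{proof}
Suppose not, and fix $n\ge1$. Choose finitely many functions $\psi_i$
on $\mc M$, with $\sum_i\psi_i^2=1$, whose supports have diameter at
most $1/n$. They can be taken to be Lipschitz functions of finitely
many integrals $\mu(G)$, where all the $G$ are continuous with compact
support in some $[r,\infty)$, $r>0$. Regard them as local functions
through $\mu^T(\eta)$. Then $|\nabla_b\psi_i|\le C_n|b|^{-2}$, and
$\nabla_b\psi_i=0$ for $|b|<T^r-1$. The IMS identity
\[
\sum_i[\nabla_b(\psi_ig)]^2=(\nabla_bg)^2+g\,(g\circ\sigma^b)\sum_i(\nabla_b\psi_i)^2
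\]
gives $\sum_i\mc E(\psi_ig)\le\mc E(g)+C_nT^{-2r}$ for normalized $g$.

By assumption, the inequality of the proposition fails with $M=n$ for
some $g$ and some $T=T_n\ge n$, which we take so large that
$C_nT^{-2r}\log T<\eps/2$. One of the functions $\psi_ig$, once
normalized, is then a function $g_n$ such that
$\pi_n=g_n^2\nu_\alpha$ satisfies
\begin{equation}\label{contr}
\int V^{T_n}d\pi_n-n\int B_{T_n}d\pi_n-\log T_n\,\mc E(g_n)\;>\;\Psi(V)+\eps/2\;.
\end{equation}
Under $\pi_n$, the polar measure lies in a set of diameter at most
$1/n$. Along a subsequence it therefore converges in probability to a
deterministic limit. By \eqref{contr}, $\log T_n\,\mc E(g_n)$ is
bounded and $\int B_{T_n}d\pi_n\to0$. By Proposition \ref{p2b},
$\pi_n$ is in local equilibrium with a profile $m$, and $m=\alpha$ on
$[1/2,\infty)$. By Lemma \ref{lLE} and Proposition \ref{pen},
$m\in\mc H$ and the upper limit of the left-hand side of \eqref{contr}
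is at most $E_{m(0)}[V(m,\cdot)]-I(m)\le\Psi(V)$. This is a
contradiction.
\end{proof}

\section{Energy and rate function $\bb I$}\label{s5}

If $I(m_n)$ is bounded, a subsequence of $\Phi\circ m_n$ converges
uniformly and weakly in $H^1(0,1/2)$. Hence $I$ is lower
semicontinuous on $\mc M$. Since $\Phi^{-1}$ is Lipschitz continuous,
\begin{equation}\label{hold}
|m(r)-m(0)|\;\le\;C\sqrt{r\,I(m)}\;,\qquad m\in\mc H\;.
\end{equation}

\begin{lemma}\label{lrate}
For all $\Pi\in\mc Y$,
\[
\bb I(\Pi)\;=\;\sup_V\Big\{\Pi(V)-\int_0^1\Psi(V_t)\,dt\Big\}\;,
\]
where $V$ ranges over $C([0,1]\times\mc M\times\Omega)$ and
$V_t=V(t,\cdot,\cdot)$. In particular, $\bb I$ is convex and has
compact level sets.
\end{lemma}

\begin{proof}
Call the supremum $\bb I^*(\Pi)$. The definition of $\Psi$ gives
$\bb I^*\le\bb I$. Suppose that $\bb I^*(\Pi)<\infty$. Write $I$ as an
increasing limit of nonnegative continuous functions $V_n(\mu)$. As
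$\Psi(V_n)\le0$, we get $\int I\,d\Pi\le\bb I^*(\Pi)$.

It remains to identify the conditional law of $\eta$. Let
$\varphi_\delta\in C_c((0,\delta))$ be a probability density, and put
$\beta_\delta(\mu)=\min\{1,\mu(\varphi_\delta)\}$. For $s\in\bb R$,
$G$ continuous and $W$ local, take
\[
V=s\,G(t,\mu)\,\big[W(\eta)-\widetilde W(\beta_\delta(\mu))\big]\;.
\]
By \eqref{hold},
$\Psi(V_t)\le\sup_{y\ge0}\{C|s|\sqrt{\delta y}-y\}\le C's^2\delta$.
Letting $\delta\to0$, we obtain
\[
s\int G(t,m)\,\big[W(\eta)-\widetilde W(m(0))\big]\,d\Pi\;\le\;\bb I^*(\Pi)\;.
\]
Since $s$ is arbitrary, the integral vanishes, as required.
\end{proof}

Call a profile \emph{regular} if it is smooth, takes values in
$(0,1)$, equals $\alpha$ on $[1/2,\infty)$, and has a derivative with
compact support in $(0,1/2)$. Call $\Pi\in\mc Y$ \emph{simple} if
\begin{equation}\label{simple}
\Pi=\sum_{i=1}^n\mb 1\{t_{i-1}<t\le t_i\}\,dt\otimes\delta_{m_i}\otimes\nu_{m_i(0)}
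\end{equation}
for some $0=t_0<\dots<t_n=1$ and regular profiles $m_i$.

\begin{lemma}\label{ldense}
If $\bb I(\Pi)<\infty$, there are simple $\Pi_k\to\Pi$ such that
$\bb I(\Pi_k)\to\bb I(\Pi)$.
\end{lemma}

\begin{proof}
Endow $\mc H$ with the separable metric
$\|(\Phi\circ m)'-(\Phi\circ\hat m)'\|_{L^2}$. Convergence in this
metric implies uniform convergence and convergence of $I$. Regular
profiles are dense. Indeed, first replace $\Phi\circ m$ by
$(1-\eps)\Phi\circ m$, which keeps $m$ away from $0$ and $1$. Then
approximate $m'$ in $L^2$ by functions in $C_c^\infty((0,1/2))$, and
integrate starting from $r=1/2$.

Fix a dense sequence of regular profiles whose first term is the
constant $\alpha$. Let $p_k(m)$ be the closest to $m$ among the first
$k$ terms, ties being broken by the index. Then $p_k(m)\to m$ and
$I(p_k(m))\le4I(m)$. Replace $\delta_m\otimes\nu_{m(0)}$ in the
disintegration of $\Pi$ by the same expression for $p_k(m)$. By
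dominated convergence, this reduces the lemma to the case of a finite
sum $\Pi=\sum_if_i(t)\,dt\otimes\delta_{m_i}\otimes\nu_{m_i(0)}$ with
regular $m_i$. In this case, cut $[0,1]$ into short intervals $J$, and
assign to $m_i$ a subinterval of $J$ of length $\int_Jf_i\,dt$. The
resulting simple measures have the same rate as $\Pi$, and they
converge to $\Pi$ as the mesh tends to $0$.
\end{proof}

\section{The upper bound}\label{s6}

We prove the upper bound of Theorem \ref{t1} under $\bb P_\alpha$. Fix
$V\in C([0,1]\times\mc M\times\Omega)$ and $\eps>0$. Approximate $V$
uniformly within $\eps$ by a step function of $t$ with values
$V_1,\dots,V_n\in C(\mc M\times\Omega)$. Choose $M\ge1$ for which
Proposition \ref{pspec} holds for each $V_i$. On the $i$-th time
interval, apply \eqref{FK} with $u=1$ to the potential
$(V_i^T-MB_T)/\log T$. For large $T$ this gives
\[
\bb E_\alpha\exp\big\{a_T\,[\Pi^T(V)-M\,\Pi^T(B)]\big\}\;\le\;
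\exp\Big\{a_T\Big[\int_0^1\Psi(V_t)\,dt+3\eps\Big]\Big\}\;.
\]
By Lemma \ref{lB}, the event $\{\Pi^T(B)>\eps/M\}$ has
superexponentially small probability. Since $V$ is bounded and $\eps$
is arbitrary,
\[
\limsup_{T\to\infty}\frac1{a_T}\log\bb E_\alpha\big[e^{a_T\Pi^T(V)}\big]\;\le\;\int_0^1\Psi(V_t)\,dt\;.
\]
The space $\mc Y$ is compact. Chebyshev's inequality and a finite
covering \cite[Theorem 4.5.3]{dz} therefore yield the upper bound for
all closed sets, with the rate function given by the supremum in Lemma
\ref{lrate}, which is $\bb I$.

\section{The lower bound}\label{s7}

For each regular profile we construct a perturbation of the dynamics
which produces it at nearly optimal cost. To concatenate these
perturbations, we need a law of large numbers with an exponential
rate. In parts A and B, a regular profile $m$ and $\eps>0$ are fixed,
and
\[
\gamma(r)\;=\;\frac12\log\frac{m(r)\,(1-\alpha)}{\alpha\,(1-m(r))}\;,
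\qquad\text{so that}\quad\gamma'=\frac{m'}{2\chi(m)}\;.
\]

\smallskip\noindent{\bf A. The perturbation.} Let
$\varphi(s)=se^s-e^s+1$.

\begin{lemma}\label{lu}
There are positive local functions $u_T$, with $E_\alpha[u_T^2]=1$,
which satisfy \eqref{adm} and have the following properties.
\begin{itemize}
\item[(i)] Uniformly over $x$, $y$ and $\eta$ such that $\eta(x)=0$
  and $\eta(y)=1$,
  \[
  \log u_T(\sigma^{x,y}\eta)-\log u_T(\eta)=\gamma(\sigma_T(x))-\gamma(\sigma_T(y))+o(1)\;.
  \]
\item[(ii)] The functions
  $\mf h_T=\log T\sum_bc_b\,\varphi(\nabla_b\log u_T)$ are uniformly
  bounded. There is a constant $\mf h\le I(m)+\eps$ such that
  $\int\mf h_Td\pi_T\to\mf h$ whenever $\pi_T$ is in local equilibrium
  with profile $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $A(r)=D(m(r))^{-1}$ and
\[
k(r,\theta)=\tfrac12\,\gamma'(r)\log(\theta\cdot A(r)\theta)\;,\qquad
\xi(r,\theta)=\gamma'(r)\,\frac{A(r)\theta}{\theta\cdot A(r)\theta}\;.
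\]
Then $\xi=\gamma'\theta+\nabla_{S^1}k$, where $\nabla_{S^1}$ is the
tangential gradient. By \eqref{det},
\begin{equation}\label{opt}
\iint\chi(m)\;\xi\cdot D(m)\xi\;=\;\iint\frac{\chi(m)\,(\gamma')^2}{\theta\cdot A\theta}\;=\;I(m)\;.
\end{equation}

For each $(r,\theta)\in[0,1/2]\times S^1$, \eqref{D} provides a local
function $F$ such that
\begin{equation}\label{F}
\mc Q_{m(r)}(\xi(r,\theta),F)\;<\;\chi(m(r))\;\xi(r,\theta)\cdot D(m(r))\,\xi(r,\theta)+\eps/\pi\;.
\end{equation}
The same $F$ works in a neighborhood of $(r,\theta)$, and $F=0$ works
for $r$ close to $0$ or to $1/2$. As $\mc Q_\rho$ is convex in $F$, a
partition of unity gives a smooth map $F(r,\theta)$ which satisfies
\eqref{F} on $[0,1/2]\times S^1$ and takes values in a
finite-dimensional space of local functions. Both $F$ and $\gamma'$
vanish for $r$ outside some interval $[r_1,r_2]\subset(0,1/2)$.

Let $\Gamma_T(x)=\gamma(\sigma_T(x))+k(\sigma_T(x),\theta_x)/\log T$
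for $x\ne0$, and $\Gamma_T(0)=\gamma(0)$. Define
\[
\log u_T\;=\;\sum_x\Gamma_T(x)\,\eta(x)+\sum_{x\ne0}\frac{\tau_xF(\sigma_T(x),\theta_x)}{|x|\log T}+\text{constant}\;,
\]
where the constant is fixed by the normalization. Only sites with
$|x|\le T^{r_2}$ contribute, so
$\|\log u_T\|_\infty=O(T^{2r_2})=o(a_T)$. An exchange modifies the
second sum by $O(T^{-r_1})$, which proves (i).

Let $b=(x,x+e_j)$. Then $\nabla_b\log u_T=0$ unless
$T^{r_1}/2\le|x|\le2T^{r_2}$. In this range, Taylor's formula gives
$\Gamma_T(x+e_j)-\Gamma_T(x)=[\xi_j+O(1/\log T)]/(|x|\log T)$, and
therefore
\[
\nabla_b\log u_T\;=\;\frac1{|x|\log T}\Big\{\tau_x\omega_j^{\xi,F}+O\Big(\frac1{\log T}\Big)\Big\}\;,
\]
with $\xi$ and $F$ evaluated at $(\sigma_T(x),\theta_x)$. This
completes the proof of \eqref{adm}. Since $\varphi(s)=s^2/2+O(s^3)$,
uniformly in $\eta$,
\[
\mf h_T=\frac1{\log T}\sum_{x\ne0}\frac1{|x|^2}\,\tau_x\Big[\frac12\sum_{j=1}^2c_j\,(\omega_j^{\xi,F})^2\Big]+o(1)\;.
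\]
Hence $\mf h_T$ is bounded, and \eqref{sum} gives the limit
$\mf h=\iint\mc Q_m(\xi,F)$. By \eqref{opt} and \eqref{F},
$\mf h\le I(m)+\eps$.
\end{proof}

\smallskip\noindent{\bf B. Law of large numbers.} We first show that,
for the perturbed dynamics, only the profile $m$ has zero cost.

\begin{lemma}\label{lrig}
Let $\pi_T=g_T^2\nu^{u_T}$, with $g_T$ normalized. If
$\log T\,\mc E_{u_T}(g_T)\to0$ and $\int B_T\,d\pi_T\to0$, then
$\pi_T$ is in local equilibrium with profile $m$.
\end{lemma}

\begin{proof}
Let $X^1,\dots,X^n$ be as in \eqref{LE}. Put $X=X^n$, $r=r_n$,
$G=\prod_{i<n}\eta(X^i)$ and $Y=Y_{[1,2]}$, and write
$\langle\cdot\rangle=\mb E\int\cdot\,d\pi_T$. By \eqref{XY},
$\mb E\Delta(X,Y)\to0$. Moreover, $\gamma(\sigma_T(Y))=0$ and
$\gamma(\sigma_T(X))\to\gamma(r)$ in probability. On the event that
all the sites are distinct, perform the change of variables
$\eta\mapsto\sigma^{X,Y}\eta$, which preserves $\nu_\alpha$ and $G$.
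By Lemma \ref{lu}(i),
\[
\big\langle G\,\eta(X)[1-\eta(Y)]\big\rangle=e^{2\gamma(r)}\big\langle G\,[1-\eta(X)]\,\eta(Y)\big\rangle+o(1)\;.
\]
Since $\int B_Td\pi_T\to0$, \eqref{YJ} shows that
$\mb E\,\eta(Y)\to\alpha$ in $\pi_T$-probability. As $Y$ is
independent of the other sites,
\[
(1-\alpha)\,\langle G\,\eta(X)\rangle=\alpha\,e^{2\gamma(r)}\langle G\,[1-\eta(X)]\rangle+o(1)\;.
\]
By the definition of $\gamma$, this means that
$\langle G\,\eta(X)\rangle=m(r)\langle G\rangle+o(1)$. Induction on
$n$ gives \eqref{LE}.
\end{proof}

\begin{lemma}\label{llln}
Let $U_T$ be uniformly bounded continuous functions on $\Omega$.
Assume that $\int U_Td\pi_T\to\mf u$ for every sequence $\pi_T$ in
local equilibrium with profile $m$. For every $0<t\le1$ and
$\varrho>0$ there is $c>0$ such that, for large $T$,
\[
\bb P^{u_T}\Big[\,\Big|\frac1{tT}\int_0^{tT}U_T(\eta_s)\,ds-\mf u\Big|>\varrho\Big]\;\le\;e^{-ca_T}\;.
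\]
\end{lemma}

\begin{proof}
We may assume that $\mf u=0$, and it is enough to bound the upper
tail. There is $M$ such that, for large $T$ and all normalized $g$,
\[
\int(U_T-MB_T)\,g^2\,d\nu^{u_T}-M\log T\,\mc E_{u_T}(g)\;\le\;\varrho/3\;.
\]
Otherwise, letting $M\to\infty$, we would find a sequence which
satisfies the hypotheses of Lemma \ref{lrig} and along which
$\int U_Td\pi_T>\varrho/3$.

Apply \eqref{FK} to $(U_T-MB_T)/(M\log T)$. By Chebyshev's inequality,
the average of $U_T-MB_T$ over $[0,tT]$ exceeds $2\varrho/3$ with
probability at most $\exp\{-t\varrho a_T/(3M)\}$. By Lemma \ref{lB},
the average of $MB_T$ exceeds $\varrho/3$ with superexponentially
small probability.
\end{proof}

By Lemmata \ref{lLE} and \ref{lu}, this result applies to $U_T=V^T$
for $V\in C(\mc M\times\Omega)$, with $\mf u=E_{m(0)}[V(m,\cdot)]$. It
also applies to $U_T=\mf h_T$, with $\mf u=\mf h$.

\smallskip\noindent{\bf C. Proof of the lower bound.} We prove it
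simultaneously for most initial configurations.

\begin{proposition}\label{plow}
Let $O\subset\mc Y$ be open, with $\inf_O\bb I<\infty$, and let
$\eps>0$. There are $c>0$ and sets $\Omega_T\subset\Omega$ such that,
for large $T$, $\nu_\alpha(\Omega_T^c)\le e^{-ca_T}$ and
\[
\bb P_\eta[\Pi^T\in O]\;\ge\;\exp\big\{-a_T\big(\inf_O\bb I+4\eps\big)\big\}
\qquad\text{for all }\eta\in\Omega_T\;.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{ldense}, $O$ contains a simple measure $\Pi$, as in
\eqref{simple}, with $\bb I(\Pi)\le\inf_O\bb I+\eps$. Let $u_{T,i}$
and $\mf h_{T,i}$ be given by Lemma \ref{lu} for the profile $m_i$.
Let $\bb Q_\eta$ be the law of the process which starts from $\eta$
and has generator $L_{u_{T,i}}$ during $[t_{i-1}T,t_iT]$, and put
$\bb Q=\int\bb Q_\eta\,\nu_\alpha(d\eta)$. Define
\[
\mf H_T=\frac1T\sum_{i=1}^n\int_{t_{i-1}T}^{t_iT}\mf h_{T,i}(\eta_s)\,ds\;,\qquad
\mc G_T=\big\{\Pi^T\in O\,,\;\mf H_T\le\bb I(\Pi)+2\eps\big\}\;.
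\]

By \eqref{adm}, the measures $\nu_\alpha$ and $\nu^{u_{T,i}}$,
$1\le i\le n$, are comparable up to factors $e^{o(a_T)}$. An upper
bound on the density with respect to an invariant measure is preserved
by the evolution. By induction on $i$, the law under $\bb Q$ of the
trajectory on $[t_{i-1}T,t_iT]$ is therefore at most $e^{o(a_T)}$
times its stationary law $\bb P^{u_{T,i}}$.

The set $O$ contains a neighborhood of $\Pi$ defined by finitely many
test functions of the form $\mb 1_J(t)\,V(\mu,\eta)$, where $V$ is
continuous and $J$ is a subinterval of some $[t_{i-1},t_i]$. Apply
Lemma \ref{llln} to these functions and to $\mf h_{T,i}$. We obtain
$\bb Q[\mc G_T^c]\le e^{-2ca_T}$ for some $c>0$ and all large $T$. Let
$\Omega_T=\{\eta:\bb Q_\eta[\mc G_T^c]\le e^{-ca_T}\}$. By Markov's
inequality, $\nu_\alpha(\Omega_T^c)\le e^{-ca_T}$.

Only finitely many rates have been modified. By Girsanov's formula,
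the relative entropy of $\bb Q_\eta$ with respect to $\bb P_\eta$ on
$[0,T]$ equals $a_T\int\mf H_T\,d\bb Q_\eta$. Since $\mf H_T$ is
bounded, this is at most $a_T[\bb I(\Pi)+2\eps+o(1)]$, uniformly in
$\eta\in\Omega_T$. The entropy inequality gives
\[
\bb Q_\eta[\mc G_T]\,\log\frac1{\bb P_\eta[\mc G_T]}\;\le\;a_T\,[\bb I(\Pi)+2\eps+o(1)]+\log2\;,
\]
and the proposition follows.
\end{proof}

\section{Proof of the theorems}\label{s8}

\begin{proof}[Proof of Theorem \ref{t1}]
The properties of $\bb I$ are in Lemma \ref{lrate}. In case (a), the
upper bound follows from Section \ref{s6}, because
$\bb P\le e^{o(a_T)}\bb P_\alpha$. The lower bound follows from
Proposition \ref{plow}, because $\pi^0_T(\Omega_T)\to1$.

In case (b), first let $T$ run through the integers, and fix a
countable base of open sets $O$ of $\mc Y$. By Markov's inequality and
the Borel--Cantelli lemma, for $\nu_\alpha$-almost every $\eta$ and
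every $O$ in the base,
$\bb P_\eta[\Pi^T\in\overline O]\le T^2\,\bb P_\alpha[\Pi^T\in\overline O]$
for large $T$. Since $\bb I$ is lower semicontinuous and $\mc Y$ is
compact, a finite covering gives the upper bound for all closed sets.
Next, apply Proposition \ref{plow} to each $O$ in the base and to each
$\eps=1/k$. Almost surely $\eta\in\Omega_T$ for large $T$, because
$\sum_Te^{-ca_T}<\infty$. This gives the lower bound for all open
sets.

Finally, the distance between $\Pi^T$ and $\Pi^{\lfloor T\rfloor}$
tends to $0$ uniformly over trajectories, by the uniform continuity of
test functions, and $a_T/a_{\lfloor T\rfloor}\to1$. Both bounds
therefore extend to real $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The map $\Pi\mapsto\int\mu\,d\Pi$ is continuous and sends $\Pi^T$ to
$\bar\mu^T$. By the contraction principle, $\bar\mu^T$ has the lower
semicontinuous rate function
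\[
\bar I(\mu)=\inf\Big\{\int I\,d\lambda\;:\;\lambda\text{ a probability measure on $\mc M$ with barycenter }\mu\Big\}\;.
\]
It is convex and bounded by $I$. By Jensen's inequality, it dominates
every convex, lower semicontinuous minorant of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
As $\Phi(m(1/2))=0$ for $m\in\mc H$, the Schwarz inequality gives
\begin{equation}\label{CS}
I(m)\;\ge\;\pi\,\Phi(m(0))^2\;=\;\Upsilon(m(0))\;.
\end{equation}
Equality holds for the profiles
$m^\beta(r)=\Phi^{-1}\big((1-2r)^+\Phi(\beta)\big)$, $0\le\beta\le1$.

The map which sends $\Pi$ to the path
$\phi(t)=\int\mb 1\{s\le t\}\,W(\eta)\,\Pi(ds,d\mu,d\eta)$ is
continuous from $\mc Y$ to $C([0,1],\bb R^n)$, because the time
marginal of $\Pi$ is the Lebesgue measure. Suppose that
$\bb I(\Pi)<\infty$, and let $\lambda_t$ be the conditional law of
$m(0)$ given $t$. Then $\dot\phi(t)=\int\widetilde Wd\lambda_t$ for
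almost every $t$, and \eqref{CS} yields
$\bb I(\Pi)\ge\int_0^1\Upsilon_W(\dot\phi)\,dt$.

Conversely, let $\phi(0)=0$ and suppose that this integral is finite.
For almost every $t$, the minimizers in the definition of
$\Upsilon_W(\dot\phi(t))$ form a nonempty compact set. Select one,
$\lambda_t$, measurably in $t$. The measure
$\Pi=dt\otimes\int\delta_{m^\beta}\otimes\nu_\beta\,\lambda_t(d\beta)$
is sent to $\phi$ and has rate $\int_0^1\Upsilon_W(\dot\phi)\,dt$. The
contraction principle proves the first assertion. The second follows
by a further contraction and the convexity of $\Upsilon_W$.
\end{proof}

\end{document}
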